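\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the realization of the $(p,m)$-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

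\begin{abstract}
G.~Xu proved that the $(p,m)$-width of a closed Riemannian manifold of dimension between three and seven is the volume of a smooth embedded minimal hypersurface with multiplicities. We give a short proof of this theorem. The only result taken from Min-Max theory is the regularity of stationary almost minimizing varifolds. The discretization and interpolation theorems behind the earlier arguments are replaced by one elementary cut-and-paste construction for sets of finite perimeter. No Morse index estimate or compactness theorem for minimal hypersurfaces is added.
\end{abstract}

\maketitle

\section{Introduction}

Min-Max theory began in 1917, when Birkhoff \cite{Bir} found a closed geodesic on every Riemannian two-sphere by sweeping out the sphere with curves. In the 1960s, Almgren \cite{Alm1,Alm2} extended the method to families of cycles and obtained stationary varifolds. In 1981, Pitts \cite{Pitts} showed that the varifold can be chosen almost minimizing in annuli. In codimension one, his work and that of Schoen and Simon \cite{SS} then give a smooth minimal hypersurface in ambient dimensions three to seven.

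Throughout, $M^{n+1}$ is a closed connected Riemannian manifold, and $\cZ^0_n(M;\Z)$ is the component of zero in the space of mod $2$ cycles with the flat topology. Its cohomology ring is $\Z[\bar\lambda]$, with $\bar\lambda$ of degree one. Following Gromov \cite{Gro} and Guth \cite{Guth2}, Marques and Neves \cite{MN2} used the classes $\bar\lambda^p$ to define the $p$-widths $\omega_p(M)$. In 2016, Xu \cite{Xu} introduced the following variant. A \emph{cubical subcomplex} of $I^m=[0,1]^m$ is a union of closed cells of the grid of mesh $3^{-j}$, for some $j$.

\begin{definition}
Let $p,m\geq1$. The class $\mathscr P_{p,m}$ consists of the continuous maps $\Phi:X\to\cZ^0_n(M;\Z)$, defined on cubical subcomplexes $X$ of $I^m$, which satisfy $\Phi^*(\bar\lambda^p)\neq0$ and have \textbf{no concentration of mass}:
\[
\lim_{\rho\to0}\ \sup_{x\in X,\ z\in M}\|\Phi(x)\|\big(B_z(\rho)\big)=0 .
\]
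The \textbf{$(p,m)$-width} of $M$ is $\omega_{p,m}(M)=\inf_{\Phi\in\mathscr P_{p,m}}\sup_x\bM(\Phi(x))$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Xu}.

\begin{theorem}[Xu]\label{thm main}
Let $2\leq n\leq6$, $p\geq1$ and $m\geq2p+1$. Then $\omega_{p,m}(M)=\|V\|(M)$, where $V$ is the integral varifold of a smooth, closed, embedded minimal hypersurface, possibly with multiplicities.
\end{theorem}

\begin{remark}
Li \cite[Section 3.2]{Li} showed that $\omega_{p,2p+1}(M)=\omega_p(M)$. So the theorem is equivalent to the realization of the $p$-width.
\end{remark}

Several proofs are known. Xu passes between continuous and discrete families by the discretization theorem and the Almgren extension \cite[Sections 13 and 14]{MN1}. He then repeats the constructions of \cite[4.3 and 4.10]{Pitts} on varying domains; compare \cite[Section 2]{MN2}. In 2017, Irie, Marques and Neves \cite[Proposition 2.2]{IMN} realized $\omega_p(M)$ by applying the Almgren--Pitts theorem in each homotopy class, and taking a limit with the index bound of \cite{MN3} and the compactness theorem of \cite{Sharp}. In 2019, Li \cite{Li} avoided the index bound by sharpening Pitts' combinatorial argument. These two later proofs are brief, but they invoke the same discretization, extension and deformation theorems. A further route combines the Allen--Cahn theory \cite{GG} with Dey's comparison of the two spectra \cite{Dey}.

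The proof below uses none of those theorems. Like \cite{Xu}, it ends by quoting the regularity of almost minimizing varifolds (Theorem \ref{thm regularity}). Everything before that point is proved from basic facts about varifolds and sets of finite perimeter.

The main idea is as follows. Given finitely many sets which are close in volume, let $\Omega$ have the least perimeter among the sets lying between their intersection and their union. If $E$ is any set in between, we may replace $E$ by $\Omega$ in an arbitrary region, and the perimeter increases only by the area of the seam. Letting the region grow until it fills $M$ contracts all such $E$ to $\Omega$ at once. This fills in a family cell by cell, in any number of parameters (Proposition \ref{prop interpolation}). We use the construction twice: first to make a minimizing sequence fine in mass, and at the end to turn a discontinuous competitor into a sweepout. The competitor only has to be fine in volume, so it can be written in one formula. The topology is carried by a double cover of the domain, which we never change, so no homotopies of sweepouts are needed.

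Several ingredients come from earlier work. The scheme of tightening and then deforming in disjoint annuli is due to Almgren and Pitts. Lemma \ref{lem greedy} and its proof are Li's form \cite[Section 3.1]{Li} of Pitts' combinatorial lemma. A perimeter minimizer between two nested sets is used for one-parameter interpolation by Chodosh, Liokumovich and Spolaor \cite[Lemma 1.12]{CLS}, building on Chambers and Liokumovich \cite{CL}; this is the closest precedent for Proposition \ref{prop interpolation}. Our bound on the seam is a qualitative case of the width-volume inequality \cite{Guth1}. Odd maps on double covers are used in \cite{GG,Dey}. For other approximation results see \cite{Dey,GL}, and also \cite[Section 5]{Zhou}, where the hypothesis on concentration of mass is removed. What we add is the multi-parameter contraction with its estimate on jumps in mass, and the short existence argument that it allows.

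Section 2 collects the background. Section 3 proves the interpolation result. In Section 4 we construct a stationary almost minimizing varifold of mass $\omega_{p,m}(M)$ and deduce Theorem \ref{thm main}.

\section{Background on sets of finite perimeter and varifolds}

Let $\cC$ be the space of sets of finite perimeter in $M$, modulo null sets, with the distance $d(E,E')=\Vol(E\sd E')$. The essential boundary $\partial^eE$ is the set of points where $E$ has neither density $0$ nor density $1$. The perimeter measure $\mu_E$ is the restriction of $\cH^n$ to $\partial^eE$, and $P(E)=\mu_E(M)$. The essential boundary of a Boolean combination of finitely many sets lies in the union of their essential boundaries. We freely use the compactness of $\{P\leq a\}$, the lower semicontinuity of $P$, the isoperimetric inequality and the coarea formula; see \cite[Chapter 3]{AFP}.

We write $\partial E$ for the mod $2$ cycle bounding $E$, and $V_E=|\partial E|$ for its varifold. Thus $\|V_E\|=\mu_E$ and $\bM(\partial E)=P(E)$. Let $\cV_n(M)$ be the weak closure of the rectifiable $n$-varifolds in $M$. On the compact subsets $\{\|V\|(M)\leq a\}$, the weak topology is induced by the metric
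\[
\bF(V,V')=\sup\{V(f)-V'(f):\ |f|\leq1,\ \mathrm{Lip}(f)\leq1\}.
\]
Outside $\partial^e(E\sd E')$ the varifolds $V_E$ and $V_{E'}$ agree, and on that set almost every point belongs to just one of $\partial^eE$, $\partial^eE'$. Hence
\begin{equation}\label{F and mass}
\bF(V_E,V_{E'})\leq P(E\sd E').
\end{equation}

Let $\tX\to X$ be a double cover of a cubical subcomplex of $I^m$, with involution $x\mapsto-x$. Every sufficiently fine grid on $X$ lifts to $\tX$. Two distinct vertices are \emph{neighbours} if they lie in a common cell. A cell has at most $2^m$ vertices, and a vertex has fewer than $3^m$ neighbours.

\begin{definition}
We call $\tX$ a \textbf{$p$-cover} if its class $w_1\in H^1(X;\Z)$ satisfies $w_1^p\neq0$. A map $G:\tX\to\cC$ is \textbf{odd} if $G(-x)=M\setminus G(x)$. It is \textbf{$\delta$-continuous} if every $x$ has a neighbourhood on which $d(G(\cdot),G(x))\leq\delta$.
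\end{definition}

\begin{lemma}\label{lem cover}
The continuous maps $X\to\cZ^0_n(M;\Z)$ which pull $\bar\lambda^p$ back to a nonzero class are exactly those induced by odd continuous maps from $p$-covers of $X$ to $\cC$.
\end{lemma}

\begin{proof}
The map $\partial:\cC\to\cZ^0_n(M;\Z)$ is a double cover with involution $E\mapsto M\setminus E$, and $\cC$ is contractible \cite[Section 5]{MN4}. So the class of this cover is $\bar\lambda$. A continuous map on $X$ lifts to an odd map on the pulled-back cover. Conversely, an odd continuous map $\tX\to\cC$ identifies $\tX$ with the pulled-back cover. In both cases $w_1$ is the pull-back of $\bar\lambda$.
\end{proof}

Let $A_z(s,r)=\{y\in M: s<\dist(y,z)<r\}$.

\begin{definition}\label{def am}
A varifold $V\in\cV_n(M)$ is \textbf{$\Z$ almost minimizing} in an open set $U$ if for every $\epsilon>0$ there are $\delta>0$ and a mod $2$ cycle $T$, with $\bF(V,|T|)<\epsilon$, having the following property. If $T=T_0,T_1,\dots,T_q$ are cycles with
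\[
\spt(T_j-T)\subset U,\qquad \bM(T_j-T_{j-1})\leq\delta,\qquad \bM(T_j)\leq\bM(T)+\delta
\]
for $1\leq j\leq q$, then $\bM(T_q)>\bM(T)-\epsilon$. We say that $V$ is \textbf{$\Z$ almost minimizing in annuli} if for each $z\in M$ there is $r>0$ such that this holds in $A_z(s,r)$ for all $0<s<r$.
\end{definition}

In \cite{MN2,Xu}, $T$ is allowed to be a relative cycle. Requiring a cycle only strengthens the condition, because the competitors of a cycle are again cycles.

\begin{theorem}[Pitts, Schoen--Simon]\label{thm regularity}
Let $2\leq n\leq6$. A nonzero $V\in\cV_n(M)$ which is stationary in $M$ and $\Z$ almost minimizing in annuli is the integral varifold of a smooth, closed, embedded minimal hypersurface, possibly with multiplicities.
\end{theorem}

This combines \cite[Theorem 3.13]{Pitts} with \cite[Theorem 4]{SS}. For $\Z$ coefficients see \cite[Theorem 2.11]{MN2}.

\section{The interpolation of $\delta$-continuous families}

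\begin{prop}\label{prop interpolation}
For every $\epsilon>0$ there is $\delta=\delta(M,m,\epsilon)>0$ with the following property. Let $\tX$ be a double cover of a cubical subcomplex of $I^m$, and let $G:\tX\to\cC$ be odd and $\delta$-continuous, with $P(G(x))\leq a$ for all $x$. Then there is an odd continuous map $\Phi:\tX\to\cC$ such that
\begin{enumerate}
\item[(a)] $P(\Phi(x))\leq a+\epsilon$ for all $x$;
\item[(b)] $\partial\Phi$ has no concentration of mass;
\item[(c)] $\limsup_{x'\to x}P\big(\Phi(x)\sd\Phi(x')\big)\leq\epsilon$ for all $x$.
\end{enumerate}
In particular, if $\tX$ is a $p$-cover, then $\omega_{p,m}(M)\leq a+\epsilon$.
\end{prop}

\begin{proof}
Put $\theta=\epsilon/(4m)$. Choose $r>0$, less than a quarter of the injectivity radius, so that every geodesic sphere of radius at most $2r$ has area at most $\theta$. Cover $M$ by balls $B_{z_1}(r),\dots,B_{z_L}(r)$, and set $\delta=r\theta/(2^{m+1}L)$. Take a grid so fine that any two values of $G$ on a cell are at distance at most $2\delta$.

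\medskip
\textbf{Step 1. Contract the sets lying between the vertices of a cell.}

For a cell $\sigma$ of $\tX$, with $v$ running over its vertices, put
\[
\cC_\sigma=\Big\{E\in\cC:\ \bigcap_vG(v)\subset E\subset\bigcup_vG(v)\Big\}.
\]
Let $\Omega$ minimize the perimeter in $\cC_\sigma$. Let $D$ be the set of points at which $\bigcup_vG(v)\setminus\bigcap_vG(v)$ does not have density $0$. Then $\Vol(D)\leq2^{m+1}\delta=r\theta/L$, and all members of $\cC_\sigma$ have the same essential boundary outside $D$.

By the coarea formula there are radii $r_l\in(r,2r)$ such that the sphere bounding $B_{z_l}(r_l)$ meets $D$ in area at most $\theta/L$. Let these balls grow one after another:
\[
W_t=\bigcup_{l=1}^LB_{z_l}\big(r_l\min\{1,(Lt-l+1)_+\}\big),\qquad 0\leq t\leq1 .
\]
Then $W_0=\emptyset$, and $W_t=M$ for $t$ near $1$. The topological boundary $\Gamma_t$ of $W_t$ lies in at most $L$ spheres, all but one of which have reached their final radius. Hence
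\begin{equation}\label{seam}
\cH^n(\Gamma_t\cap D)\leq2\theta .
\end{equation}

For $E\in\cC_\sigma$ define
\[
H_\sigma(E,t)=(\Omega\cap W_t)\cup(E\setminus W_t).
\]
This is a continuous map $\cC_\sigma\times[0,1]\to\cC_\sigma$. It equals $E$ at $t=0$, and $\Omega$ for $t$ near $1$.

To bound the perimeter of $H=H_\sigma(E,t)$, consider also $H'=(E\cap W_t)\cup(\Omega\setminus W_t)\in\cC_\sigma$. Near any point outside $\Gamma_t$, the pair $H,H'$ coincides with the pair $E,\Omega$ in some order. Outside $D$, all four sets have the same essential boundary. So $\mu_H+\mu_{H'}=\mu_E+\mu_\Omega$ outside $\Gamma_t\cap D$, and \eqref{seam} gives
\[
P(H)+P(H')\leq P(E)+P(\Omega)+4\theta .
\]
Since $P(H')\geq P(\Omega)$, we obtain
\begin{equation}\label{contraction}
P\big(H_\sigma(E,t)\big)\leq P(E)+4\theta .
\end{equation}
For the opposite cell $-\sigma$ we use the minimizer $M\setminus\Omega$ and the same $W_t$.

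\medskip
\textbf{Step 2. Define $\Phi$ by coning.}

Put $\Phi=G$ on the vertices. Suppose $\Phi$ is defined on the $(k-1)$-skeleton and maps each cell $\tau$ of it into $\cC_\tau$. Let $\sigma$ be a $k$-cell with centre $b$. Since $\cC_\tau\subset\cC_\sigma$ for each face $\tau$ of $\sigma$, we may set
\[
\Phi\big((1-t)y+tb\big)=H_\sigma(\Phi(y),t),\qquad y\in\partial\sigma,\quad 0\leq t\leq1 .
\]
The resulting map is odd and continuous. By \eqref{contraction}, $P(\Phi)\leq a+4k\theta$ on the $k$-skeleton, which proves (a).

For $x=(1-t)y+tb$ and any ball $B$ of radius $\rho$,
\[
\mu_{\Phi(x)}(B)\leq\mu_{\Phi(y)}(B)+\mu_\Omega(B)+\cH^n(\Gamma_t\cap B).
\]
The last term is at most $C(M)L\rho^n$. The middle term tends to $0$ with $\rho$, uniformly in $B$, because $\mu_\Omega$ is finite and has no atoms. The same is true at the vertices. There are finitely many cells, so (b) follows by induction on $k$.

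\medskip
\textbf{Step 3. Estimate the jumps in mass.}

We show by induction that the upper limit in (c), taken within the $k$-skeleton, is at most $4k\theta$. It suffices to let $x'\to x$ inside one $k$-cell $\sigma$. We may assume $x\neq b$, since $\Phi|_\sigma$ is constant near $b$. Then $x=(1-t)y+tb$ and $x'=(1-t')y'+t'b$ with $(y',t')\to(y,t)$.

Put $E=\Phi(y)$, $E'=\Phi(y')$ and $Z=\Phi(x)\sd\Phi(x')$. Note that $\partial^eZ\subset D$. Consider a point outside $\Gamma_t\cup\Gamma_{t'}$. If it is not in $W_t\sd W_{t'}$, then nearby $Z$ coincides with $\emptyset$ or $E\sd E'$. Otherwise, nearby $Z$ coincides with $E\sd\Omega$ or with $E'\sd\Omega=(E\sd\Omega)\sd(E\sd E')$. Using \eqref{seam} on $\Gamma_t$ and $\Gamma_{t'}$, we get
\[
P(Z)\leq P(E\sd E')+4\theta+\mu_{E\sd\Omega}\big((W_t\sd W_{t'})\setminus\Gamma_t\big).
\]
Each point outside $\Gamma_t\cup\{z_1,\dots,z_L\}$ lies outside $W_t\sd W_{t'}$ once $t'$ is close to $t$. So the last term tends to $0$ by dominated convergence. This completes the induction and proves (c).

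The final assertion follows from (a), (b) and Lemma \ref{lem cover}.
\end{proof}

\begin{lemma}\label{lem finite}
If $m\geq2p+1$, then $0<\omega_{p,m}(M)<\infty$.
\end{lemma}

\begin{proof}
Embed $\mathbb{RP}^p$ in the interior of $I^m$. The cubes of a fine grid which meet it form a complex $X$ inside a tubular neighbourhood, so $X$ retracts onto $\mathbb{RP}^p$. A retraction is injective on cohomology. Hence the pull-back $\tX$ of $S^p\to\mathbb{RP}^p$ is a $p$-cover.

As in \cite[Section 5]{MN2}, take a Morse function $f$ on $M$ and send $\xi\in S^p$ to $\{\xi_0+\xi_1f+\dots+\xi_pf^p<0\}$. The polynomial vanishes on at most $p$ level sets of $f$, and these have uniformly bounded area. So this map is odd and continuous, with bounded perimeter. Compose it with $\tX\to S^p$ and apply Proposition \ref{prop interpolation} to get $\omega_{p,m}(M)<\infty$.

Every $p$-cover is nontrivial, so it contains a path from some $x$ to $-x$. Along this path, an odd continuous map takes a value of volume $\Vol(M)/2$. The isoperimetric inequality gives $\omega_{p,m}(M)>0$.
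\end{proof}

\section{The construction of a stationary almost minimizing varifold}

Fix $m\geq2p+1$. Write $\omega=\omega_{p,m}(M)$ and $\cV=\{V\in\cV_n(M):\|V\|(M)\leq\omega+1\}$. The first variation of $V$ along a vector field $Y$ is denoted by $[\delta V](Y)$. For the tightening, one step of gradient descent is enough.

\begin{lemma}\label{lem tight}
There is a continuous map $V\mapsto\phi_V$ from $\cV$ to the $C^1$ diffeomorphisms of $M$ such that $\phi_V=\mathrm{id}$ if $V$ is stationary, and $\|(\phi_V)_\#V\|(M)<\|V\|(M)$ otherwise.
\end{lemma}

\begin{proof}
Let $Y$ be a vector field with $\|Y\|_{C^2}\leq1$. For times in $[0,1]$, the second time derivative of the $n$-dimensional Jacobian of its flow is $O(\|Y\|^2_{C^2})$. So its time-one map $\phi$ satisfies
\begin{equation}\label{taylor}
\|\phi_\#V\|(M)\leq\|V\|(M)+[\delta V](Y)+C\|Y\|_{C^2}^2\qquad\text{for all }V\in\cV,
\end{equation}
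with $C=C(M,\omega)$. Choose smooth vector fields $Y_1,Y_2,\dots$ whose span is $C^1$-dense, scaled so that $c=\sum_k\|Y_k\|^2_{C^2}$ is small. Set
\[
Q(V)=\sum_k[\delta V](Y_k)^2,\qquad Y_V=-\sum_k[\delta V](Y_k)\,Y_k .
\]
Since $|[\delta V](Y_k)|\leq C'\|Y_k\|_{C^2}$ on $\cV$, both series converge uniformly, and $V\mapsto Y_V$ is continuous in $C^2$. We have $[\delta V](Y_V)=-Q(V)$, and the Cauchy--Schwarz inequality gives $\|Y_V\|^2_{C^2}\leq c\,Q(V)$.

Let $\phi_V$ be the time-one map of $Y_V$. For $c$ small, \eqref{taylor} shows that $\phi_V$ lowers the mass of $V$ by at least $Q(V)/2$. Finally, $Q(V)=0$ exactly when $V$ is stationary.
\end{proof}

\begin{prop}\label{prop tight}
There are numbers $\eta_i\to0$, $p$-covers $\tX_i$ with grids, and sets $E_v\in\cC$ indexed by the vertices of $\tX_i$, with $E_{-v}=M\setminus E_v$, such that
\begin{enumerate}
\item[(i)] $P(E_v)\leq\omega+\eta_i$;
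\item[(ii)] $d(E_v,E_w)+\bF(V_{E_v},V_{E_w})\leq\eta_i$ whenever $v,w$ are neighbours;
\item[(iii)] for any vertices $v_i\in\tX_i$, every subsequential limit of $V_{E_{v_i}}$ with mass $\omega$ is stationary.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\geq2$, take an element of $\mathscr P_{p,m}$ with masses at most $\omega+1/i$. Lift it by Lemma \ref{lem cover}, and apply Proposition \ref{prop interpolation} with $\epsilon=1/i$. We get $\Phi_i:\tX_i\to\cC$ with $P(\Phi_i)\leq\omega+2/i$. By continuity, (c) and \eqref{F and mass}, on a fine enough grid the values of $\Phi_i$ at neighbours are within $1/i$ in $d$, and their varifolds are within $4/i$ in $\bF$.

For each vertex $v$, put $E_v=\phi_V(\Phi_i(v))$, where $V=V_{\Phi_i(v)}$. This assignment is odd and satisfies (i). The map $(V,E)\mapsto\big((\phi_V)_\#V,\phi_V(E)\big)$ is continuous on the compact space $\cV\times\{P\leq\omega+1\}$. It is therefore uniformly continuous, which gives (ii) for suitable $\eta_i\to0$.

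A limit as in (iii) has the form $(\phi_V)_\#V$ with $\|V\|(M)\leq\omega$. If its mass is $\omega$, then by Lemma \ref{lem tight} the varifold $V$ is stationary and the limit equals $V$.
\end{proof}

\begin{lemma}[Pitts, Li]\label{lem greedy}
Consider a finite graph in which every vertex has fewer than $N$ neighbours. Give each vertex a list of $N$ nonempty subsets of $M$, such that any two sets $U,U'$ in the same list satisfy $\dist(U,U')>\min\{\diam U,\diam U'\}$. Then one can choose a set from each list so that neighbours receive disjoint sets.
\end{lemma}

\begin{proof}
Among the sets in the lists of the vertices not yet served, take one of least diameter and give it to its vertex. From the lists of the unserved neighbours, delete the sets which meet it. By the hypothesis on distances, each list loses at most one set. Repeat. A list loses at most one set for each neighbour, so it never becomes empty.
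\end{proof}

\begin{prop}\label{prop am}
There is a stationary $V\in\cV_n(M)$ with $\|V\|(M)=\omega$ which is $\Z$ almost minimizing in annuli.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the compact set of stationary varifolds of mass $\omega$ in $\cV_n(M)$. Suppose that no element of $\mathcal S$ is $\Z$ almost minimizing in annuli. Put $N=3^m$.

\medskip
\textbf{Step 1. Find finitely many annuli in which the perimeter can be lowered.}

For $V\in\mathcal S$ there are a point $z$ and small annuli $A_k=A_z(s_k,r_k)$, $1\leq k\leq N$, with $r_{k+1}<s_k/12$, such that $V$ is almost minimizing in none of them. Put $U_k=A_z(s_k/2,2r_k)$. For $k<l$,
\[
\dist(U_k,U_l)\geq s_k/2-2r_l>4r_l\geq\diam U_l,
\]
so $U_1,\dots,U_N$ is a list as in Lemma \ref{lem greedy}. Fix smooth functions $\chi_k:M\to[0,1]$, supported in $U_k$ and equal to $1$ on $\overline{A_k}$.

There is $\epsilon_V>0$ with the following property. If $\bF(V_E,V)<\epsilon_V$, then for every $k$ and every $\eta>0$ there are sets $E=E^0,E^1,\dots,E^q$ with
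\begin{equation}\label{chain}
\begin{gathered}
E^j\sd E\subset A_k,\qquad d(E^j,E^{j-1})\leq\eta,\\
P(E^j)\leq P(E)+\eta,\qquad P(E^q)\leq P(E)-\epsilon_V .
\end{gathered}
\end{equation}
Indeed, the negation of Definition \ref{def am} gives a corresponding chain of cycles $T_j$ starting at $\partial E$, with $\delta$ as small as we like. The cycle $T_j-T_{j-1}$ lies in a ball, so it bounds a set $R_j$. By the isoperimetric inequality we may take $\Vol(R_j)\leq C\delta^{(n+1)/n}$. By the constancy theorem, $R_j$ either contains or misses each of the two components of $M\setminus A_k$, and for small $\delta$ it misses both. Now take $E^j=E\sd R_1\sd\cdots\sd R_j$.

Cover $\mathcal S$ by finitely many of the open balls $\{\bF(\cdot,V)<\epsilon_V\}$, and take the sequence given by Proposition \ref{prop tight}. By (i), (iii) and compactness, there is $\epsilon>0$ such that, for all large $i$, the varifold $V_{E_v}$ lies in one of these balls whenever $P(E_v)>\omega-\epsilon$. Call such vertices $v$ \emph{high}. We also take $\epsilon$ smaller than the finitely many $\epsilon_V$. Only finitely many cutoff functions $\chi$ are now involved, so there is $K$, independent of $i$, such that all of them satisfy
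\begin{equation}\label{K}
|\nabla\chi|\leq K,\qquad \int\chi\,d\mu_E-\int\chi\,d\mu_{E'}\leq K\,\bF(V_E,V_{E'}) .
\end{equation}

\medskip
\textbf{Step 2. Define a competitor.}

Fix a large $i$ and write $\eta=\eta_i$. Give each pair $\pm v$ of high vertices the list belonging to a ball which contains $V_{E_v}$, and apply Lemma \ref{lem greedy} in the base $X_i$. Each high vertex $v$ receives an annulus $A_v$ and its cutoff $\chi_v$, the same for $v$ and $-v$, and the cutoffs of neighbours have disjoint supports. Choose a chain $E_v=E_v^0,\dots,E_v^{q_v}$ in $A_v$ as in \eqref{chain}, with $E^j_{-v}=M\setminus E^j_v$.

For any vertex $v$, let $\beta_v:\tX_i\to[0,1]$ be affine in each coordinate on each cell, equal to $1$ at $v$ and to $0$ at the other vertices. Then $\sum_v\beta_v=1$, and $\beta_v(x)>0$ exactly when $v$ is a vertex of the smallest cell containing $x$. For high $v$ put
\[
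E_v(x)=E_v^j,\qquad j=\big\lfloor q_v\min\{1,2^m\beta_v(x)\}\big\rfloor .
\]

Given $x$, let $J(x)$ be the set of high vertices with $\beta_v(x)>0$, and choose a vertex $w$ with $\beta_w(x)\geq2^{-m}$. Define a function $u:M\to[0,1]$ by
\[
u=\Big(1-\sum_{v\in J(x)}\chi_v\Big)\one_{E_w}+\sum_{v\in J(x)}\chi_v\one_{E_v(x)} .
\]
By the coarea formula, some $t\in(0,1)$ satisfies $P(\{u>t\})\leq\int_M|Du|$. Set $G(x)=\{u>t\}$. We do this for one point of each pair $\pm x$, and put $G(-x)=M\setminus G(x)$. Thus $G:\tX_i\to\cC$ is odd.

\medskip
\textbf{Step 3. Bound the perimeter of $G$.}

By the product rule,
\[
\int_M|Du|\leq P(E_w)+\sum_{v\in J(x)}\Big(\int\chi_v\,d\mu_{E_v(x)}-\int\chi_v\,d\mu_{E_w}+\int|\nabla\chi_v|\,|\one_{E_v(x)}-\one_{E_w}|\Big).
\]
The sets $E_v(x)$ and $E_v$ agree outside $A_v$, and $\chi_v=1$ on $\overline{A_v}$. So we may replace $E_v(x)$ by $E_v$ in the last integral, and
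\[
\int\chi_v\,d\mu_{E_v(x)}=\int\chi_v\,d\mu_{E_v}+P(E_v(x))-P(E_v).
\]
By \eqref{K} and (ii), it follows that
\[
P(G(x))\leq P(E_w)+\sum_{v\in J(x)}\big(P(E_v(x))-P(E_v)+K\eta\big).
\]
There are at most $2^m$ terms, and each difference $P(E_v(x))-P(E_v)$ is at most $\eta$. If $w$ is not high, then $P(E_w)\leq\omega-\epsilon$. If $w$ is high, then $P(E_w)\leq\omega+\eta$ and $E_w(x)=E_w^{q_w}$, so the difference for $v=w$ is at most $-\epsilon$. In both cases
\begin{equation}\label{gain}
P(G(x))\leq\omega-\epsilon+\big(1+2^m(K+1)\big)\eta .
\end{equation}

\medskip
\textbf{Step 4. Bound the jumps of $G$ in volume.}

Put $Z(x)=\bigcup_{v\in J(x)}\big(E_v(x)\sd E_v\big)$, so that $Z(-x)=Z(x)$. At a point of $M$ where all the $E_v$ with $v\in J(x)$ agree with $E_w$, the function $u$ equals $\one_{E_w\sd Z(x)}$. By (ii), the remaining points have volume at most $2^m\eta$. Hence
\begin{equation}\label{close}
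d\big(G(x),E_{w'}\sd Z(x)\big)\leq(2^m+1)\eta
\end{equation}
for every vertex $w'$ of every cell containing $x$. This statement is invariant under the involution, so it holds for all $x$.

Let $x'$ be close to $x$. Then $x$ and $x'$ lie in a common cell. For $v\in J(x)$, the indices $j$ at $x$ and $x'$ differ by at most one. For the other high vertices, both indices are zero. So $d(Z(x),Z(x'))\leq2^m\eta$ by \eqref{chain}. Applying \eqref{close} at $x$ and $x'$ with the same $w'$, we find that $G$ is $(3\cdot2^m+2)\eta$-continuous.

Since $\eta=\eta_i\to0$, for large $i$ we can apply Proposition \ref{prop interpolation} to $G$, with $\epsilon/2$ in place of $\epsilon$. Together with \eqref{gain}, it gives
\[
\omega\leq\omega-\epsilon/2+\big(1+2^m(K+1)\big)\eta_i ,
\]
which is false for large $i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm main}}]
By Lemma \ref{lem finite}, $0<\omega_{p,m}(M)<\infty$. Proposition \ref{prop am} gives a stationary varifold $V$ of this mass which is $\Z$ almost minimizing in annuli. By Theorem \ref{thm regularity}, $V$ is the integral varifold of a smooth, closed, embedded minimal hypersurface, possibly with multiplicities.
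\end{proof}

\end{document}
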